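\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title{Cactus orbits and cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Cact}{\mathsf{Cact}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\bA}{\bar{A}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\Des}{\mathcal{R}}
\newcommand{\op}{{\langle}}
\newcommand{\cl}{{\rangle}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\begin{document}
\begin{abstract}
We determine the orbits of Losev's cactus group action on an irreducible Weyl group of any type other than $E_7$ and $E_8$. Two left cells are conjugate exactly when their modules are isomorphic, and every isomorphism of their $W$-graphs comes from the cactus group. In the classical types, the right cell and the Lusztig subgroup form a complete invariant of an orbit, and the orbits in a right cell are counted by a Catalan number.
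\end{abstract}
\maketitle

\section{Introduction}
\subsection{Cells}
Let $W$ be a Weyl group with set of simple reflections $S$. The Kazhdan-Lusztig basis partitions $W$ into left, right and two-sided cells, and each left cell $\Gamma$ indexes a basis of a $W$-module $[\Gamma]$. By an {\it isomorphism} of left cells we mean a bijection $\Gamma\to\Gamma'$ whose linear extension $[\Gamma]\to[\Gamma']$ is $W$-linear. This is the same as an isomorphism of $W$-graphs.

Lusztig attached a finite group $\bA$ to each two-sided cell, and a subgroup $H_\Gamma\subset\bA$ to each left cell $\Gamma$ in it. Within a given two-sided cell, the conjugacy class of $H_\Gamma$ and the isomorphism class of $[\Gamma]$ determine each other, see \cite[Section 3]{Lu4}.

We will also use the asymptotic ring $J$, with its basis $t_w$, $w\in W$. Call $u\in W$ {\it invertible} if $t_ut_{u^{-1}}=t_d$ and $t_{u^{-1}}t_u=t_{d'}$ for some distinguished involutions $d,d'$.

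\subsection{Cacti}
For $I\subset S$, let $w_I$ be the longest element of the parabolic subgroup $W_I$. The cactus group $\Cact_W$ is generated by involutions $\tau_I$, one for each connected $I\subset S$. The relations say that $\tau_I,\tau_K$ commute when $I\cup K$ is disconnected, and that $\tau_K\tau_I\tau_K=\tau_{w_KIw_K}$ when $I\subset K$.

In \cite[Theorem 1.1]{Lo}, Losev constructed two commuting actions of $\Cact_W$ on $W$, exchanged by inversion. We work with the first one. It keeps each element in its right cell, and it permutes the left cells without changing their Lusztig subgroups. Losev showed that in type $A$ the orbits are the right cells. He observed that this fails in the other types because of the Lusztig subgroups.

\subsection{Main result and earlier work}
The action is compatible with products, so it is enough to consider irreducible $W$.

\begin{Thm}\label{Thm:main}
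Let $W$ be an irreducible Weyl group, not of type $E_7$ or $E_8$.
\begin{itemize}
\item[(i)] Two left cells lie in the same $\Cact_W$-orbit if and only if their modules are isomorphic.
\item[(ii)] Every isomorphism of left cells is the restriction of an element of $\Cact_W$.
\item[(iii)] Two elements $x,y\in W$ lie in the same orbit if and only if $t_y=t_xt_u$ for an invertible $u$.
\item[(iv)] Let $W$ be of type $A,B,C$ or $D$. Then $x,y$ lie in the same orbit if and only if they lie in the same right cell and their left cells have the same Lusztig subgroup. A right cell in a two-sided cell with $\bA\cong(\Z/2\Z)^m$ is the union of exactly $\frac{1}{m+2}\binom{2m+2}{m+1}$ orbits.
\end{itemize}
\end{Thm}

So in all classical types the two invariants found in \cite{Lo} are complete. Part (iv) does not extend to the exceptional types: in $G_2$, the elements $s$ and $sts$ share a left and a right cell, but $sts$ is a fixed point. We expect (i)--(iii) to hold in types $E_7$ and $E_8$ too, but we do not prove this.

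Bonnaf\'e \cite{Bo} extended the action to general Coxeter groups and showed that it induces isomorphisms of cell modules. Dos Santos and Parkinson \cite{DP} proved a conjecture of Rouquier and White \cite{RW}, according to which the action is given by multiplication in $J$. They also computed the orbits in affine type $\tilde A_2$. These results give the ``only if'' parts of Theorem \ref{Thm:main}. The converse statements are what is new here. We are not aware of an earlier description of the orbits in the finite types other than $A$.

There are transitivity theorems for domino tableaux, due to Garfinkle \cite{Ga} and McGovern \cite{Mc1,Mc2}. They use different operators, some of which are two-valued and can change the cell module. The orbits of the Kazhdan-Lusztig star operations, which belong to $\Cact_W$, were counted by computer in the exceptional types, see Geck and Halls \cite{GH}. We use this count in type $E_6$.

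In the classical types, we attach a word to each left cell and show that the number of cells with a given word in a given orbit obeys the Serre relations of $\mathfrak{sl}_\infty$. Several ingredients are borrowed. The Fock space description of cell modules is due to Leclerc and Miyachi \cite{LM}, and the diagram calculus is the Temperley-Lieb calculus, as in \cite{BS}. Jucys-Murphy elements are used in the spirit of \cite{OV}, and the Perron-Frobenius theorem is used as in \cite{KM}. Counting descents in an orbit is an idea from the theory of dual equivalence graphs \cite{As}.

\subsection{Structure of the paper}
Section \ref{S_cells} collects general facts about cells. Section \ref{S_hyper} sets up a common language for types $B$ and $D$. Theorem \ref{Thm:main} is proved for the classical types in Section \ref{S_class}, and for $G_2,F_4,E_6$ in Section \ref{S_exc}. In Section \ref{S_ramif} we comment on the remaining types and on unequal parameters.

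\section{Preliminaries on cells}\label{S_cells}
\subsection{Induction of cells}
All modules are over $\R$. Let $c_w\in\R W$ be the specialization at $v=1$ of the Kazhdan-Lusztig basis element $C'_w$, so that $c_s=1+s$. The structure constants of this basis are nonnegative. We use it to define the cell modules. Thus the cell $\{1\}$ carries the sign representation. The other common convention differs by a twist with $\sgn$, which permutes the left cell modules.

We freely use the standard properties of the $a$-function and of $J$, see \cite[Chapters 14, 15, 18]{Lu5}. The right descent set $\Des(w)$ is constant on left cells, and $c_ws=c_w$ for $s\in\Des(w)$. By \cite[12.15]{Lu2}, any two left cells satisfy
\begin{equation}\label{eq:inter}
|\Gamma\cap\Gamma'^{-1}|=\dim\Hom_W([\Gamma'],[\Gamma]).
\end{equation}

Let $X_I$ be the set of shortest representatives for $W/W_I$. Put $\pr_I(xu)=u$ for $x\in X_I$, $u\in W_I$. The following result is due to Geck \cite{Ge}; for both parts see \cite[Sections 1 and 3]{Bo}.

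\begin{Prop}\label{Prop:ind}
\begin{enumerate}
\item Suppose that the elements $c_u$, $u\in U\subset W_I$, span a left ideal $\mathfrak{a}$ of $\R W_I$. Then the elements $c_w$, $w\in X_IU$, span $\R W\mathfrak{a}$. In particular, for a left cell $\Gamma'$ of $W_I$, the set $X_I\Gamma'$ is a union of left cells, and it indexes a basis of $\Ind_{W_I}^W[\Gamma']$.
\item In these bases, the map induced by an isomorphism $g$ of left cells of $W_I$ is $c_{xu}\mapsto c_{xg(u)}$.
\end{enumerate}
\end{Prop}

We say that the left cells in $X_I\Gamma'$ lie {\it over} $\Gamma'$. Taking $\Gamma'=\{w_I\}$, we get, for every irreducible module $E$,
\begin{equation}\label{eq:desc}
\sum_{\Gamma:\,\Des(\Gamma)\supset I}[\Gamma:E]=\dim E^{W_I}.
\end{equation}

\subsection{The cactus action}\label{SS_action}
Set $w_0=w_S$. By a theorem of Mathas \cite[Theorem 3.1]{Ma}, in the form recalled in \cite[Section 2.5]{DP}, there is an involution $\tau_S$ of $W$ such that
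\begin{equation}\label{eq:Mathas}
C'_wT_{w_0}\equiv(-1)^{a(w_0w)}v^{a(w)-a(w_0w)}C'_{\tau_S(w)}
\end{equation}
modulo the span of the $C'_y$ with $y<_{LR}w$. Applying this to $W_I$, we get an involution $\tau_I$ of $W_I$. We extend it to $W$ by $\tau_I(xu)=x\tau_I(u)$. This is the action of \cite{Lo}, see \cite[Section 4]{Lo} and \cite{Bo}. For disconnected $I$, the map $\tau_I$ is the product of the generators attached to the components of $I$.

The sign in (\ref{eq:Mathas}) is constant on two-sided cells. Together with Proposition \ref{Prop:ind}, this shows that $\Cact_W$ acts by isomorphisms of left cells. We record three more consequences of the definition.
\begin{itemize}
\item If $w_0$ is central, then $\tau_S$ preserves each left cell $\Gamma$, and it acts on $[\Gamma]$ as $(-1)^{a(w_0\Gamma)}w_0$.
\item If $K$ is disjoint from $I$ and commutes with it, then $\pr_K\circ\tau_I=\pr_K$.
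\item In type $A_2$, the map $\tau_S$ exchanges $s\leftrightarrow st$ and $t\leftrightarrow ts$; this is the star operation. In type $B_2$, it exchanges $s\leftrightarrow sts$ and $t\leftrightarrow tst$. In both cases the other elements are fixed.
\end{itemize}

Let $Z_I$ denote the sum of all reflections in $W_I$.

\begin{Lem}\label{Lem:triang}
The element $Z_I$ acts by a scalar $\omega_I(w)$ on the module of the left cell of $W_I$ containing $\pr_I(w)$. For $\kappa\in\R$, the span of the $c_w$ with $\omega_I(w)\geqslant\kappa$ is the sum of the eigenspaces, with eigenvalues $\geqslant\kappa$, of right multiplication by $Z_I$ on $\R W$.
\end{Lem}
\begin{proof}
By Proposition \ref{Prop:ind}(1), we may assume that $I=S$. If $Z_S$ acts on an irreducible module by $\omega$, then $T_{w_0}^2$ acts on its deformation by $v^{2\omega}$, see \cite[Theorem 9.2.2]{GP}. So (\ref{eq:Mathas}) gives $\omega_S(w)=a(w)-a(w_0w)$. Therefore $y\leqslant_{LR}w$ implies $\omega_S(y)\geqslant\omega_S(w)$. The span in question is thus a two-sided ideal, and its constituents are exactly the irreducible modules with $\omega\geqslant\kappa$.
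\end{proof}

\begin{Lem}\label{Lem:dual}
The map $w\mapsto w_0w$ commutes with $\Cact_W$. It sends a left cell $\Gamma$ to a left cell with module $[\Gamma]\otimes\sgn$, and it transforms isomorphisms of left cells into isomorphisms.
\end{Lem}
\begin{proof}
The second sentence follows from the duality of $W$-graphs \cite[Corollary 3.2]{KL}. By the inversion formula \cite[Theorem 3.1]{KL}, the coefficient of $c_y$ in $c_xw_0$ agrees up to sign with that of $c_{w_0x}$ in $c_{w_0y}w_0$. So our map commutes with $\tau_S$. For general $I$, use the decomposition $w_0xu=(w_0xw_I)(w_Iu)$, in which $w_0xw_I\in X_I$.
\end{proof}

\subsection{Isomorphisms of left cells}
We write $G_\Gamma$ for the image in $\Aut(\Gamma)$ of the stabilizer of $\Gamma$ in $\Cact_W$. For an irreducible module $E$, let $f_E$ be Lusztig's constant: the generic degree of $E$ has lowest coefficient $1/f_E$.

\begin{Lem}\label{Lem:J}
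Let $\Gamma$ be a left cell with distinguished involution $d$.
\begin{enumerate}
\item The isomorphisms $\phi$ from $\Gamma$ to left cells are exactly the maps given by $t_{\phi(x)}=t_xt_u$, where $u$ is invertible and $t_ut_{u^{-1}}=t_d$. In particular, $\phi$ preserves right cells and is determined by $u=\phi(d)$.
\item We have $|\Aut(\Gamma)|\leqslant\dim\End_W[\Gamma]$. If $[\Gamma:E]=1$, then also $|\Aut(\Gamma)|\leqslant f_E$.
\end{enumerate}
\end{Lem}
\begin{proof}
Lusztig's isomorphism $\R W\cong J_\R$ identifies $[\Gamma]$ with $J_\R t_d$, by $c_x\mapsto t_x$. So an isomorphism $\phi$ is $J$-linear and is given by right multiplication by $t_u$, where $u=\phi(d)$. Its inverse is given by some $t_{u'}$ with $t_ut_{u'}=t_d$, and this forces $u'=u^{-1}$. Conversely, for invertible $u$, right multiplication by $t_u$ and its inverse both have nonnegative integer matrices. Hence these are permutation matrices. This proves (1).

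For $\phi\in\Aut(\Gamma)$ we have $u\in\Gamma\cap\Gamma^{-1}$, so the first bound follows from (\ref{eq:inter}). If $[\Gamma:E]=1$, then $t_dE$ is a line, and $t_u$ acts on it by $\pm1$. The second bound now follows from the relation $\sum_{x\in\Gamma}\tr(t_x,E)^2=f_E[\Gamma:E]$, see \cite[5.8]{Lu2}.
\end{proof}

Lemma \ref{Lem:J} shows that (ii) of Theorem \ref{Thm:main} implies (iii). Once (i) is known, (ii) amounts to the equality $G_\Gamma=\Aut(\Gamma)$ for one left cell $\Gamma$ in each orbit.

\begin{Lem}\label{Lem:PF}
The module $[\Gamma]$ has an irreducible constituent $E(\Gamma)$ of multiplicity one that is fixed pointwise by $\Aut(\Gamma)$ and depends only on the isomorphism class of $[\Gamma]$.
\end{Lem}
\begin{proof}
The element $\sum_wc_w$ acts on $[\Gamma]$ by a matrix with positive entries. Its largest eigenvalue is simple, so it occurs in exactly one constituent, which has multiplicity one. This constituent is generated by the positive eigenvector, and $\Aut(\Gamma)$ fixes that vector.
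\end{proof}

This construction is taken from \cite{KM}, where it is also shown that $E(\Gamma)$ depends only on the two-sided cell of $\Gamma$.

\section{Preliminaries on hyperoctahedral groups}\label{S_hyper}
\subsection{Types $B$ and $D$ together}\label{SS_ext}
Let $\hW_n$ be the group of signed permutations of $n$ letters. Write $s_k$ for the transposition $(k,k+1)$ and $\epsilon$ for the sign change of the first letter. In types $B$ and $C$, put $r=1$ and $W_n=\hW_n$. In type $D$, put $r=0$ and let $W_n$ be the subgroup of elements with an even number of sign changes.

In type $D$ we extend everything from $W_n$ to $\hW_n$, for $n\geqslant1$. Conjugation by $\epsilon$ is a diagram automorphism of $W_n$. Setting $c_{w\epsilon}=c_w\epsilon$, we get a basis of $\R\hW_n$ with nonnegative structure constants. Its left cells are the sets $\Gamma\sqcup\epsilon\Gamma$, with modules $\Ind_{W_n}^{\hW_n}[\Gamma]$, and its right cells are the sets $R\sqcup R\epsilon$. Here $\Gamma$ and $R$ run over the left and right cells of $W_n$. We put $\Des(\epsilon w)=\Des(w)$ and $\tau_I(\epsilon w)=\epsilon\tau_I(w)$.

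Let $\hC_n$ be the group of permutations of $\hW_n$ generated by the $\tau_I$ and, in type $D$, by right multiplication by $\epsilon$. It acts by isomorphisms of left cells and preserves right cells.

The role of parabolic subgroups will be played by $\hW_k$ and $\hW_k\times\langle s_{k+1}\rangle$. In type $D$, such a subgroup has the form $W_I\rtimes\langle\epsilon\rangle$ with $\epsilon I\epsilon=I$ if $k\geqslant1$, and the form $W_I$ if $k=0$. Inducing from $W_n$ to $\hW_n$, we see that (\ref{eq:inter}), Proposition \ref{Prop:ind} and Lemma \ref{Lem:triang} remain valid. So does Lemma \ref{Lem:PF}, with the same proof. The group $\hC_k$ embeds in $\hC_n$ by $g(xu)=xg(u)$.

The central element $-1\in\hW_n$ equals $w_0$, except in type $D$ with $n$ odd, where it equals $w_0\epsilon$. Accordingly, let $\zeta\in\hC_n$ be $\tau_S$, or $\tau_S$ followed by right multiplication by $\epsilon$. By (\ref{eq:Mathas}), $\zeta$ preserves every left cell of $\hW_n$, and up to an overall sign it acts on the cell module as the central element $-1$ does.

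\subsection{The Fock space}
The irreducible $\hW_n$-modules are labelled by bipartitions $(\lambda,\mu)$ of $n$, with $((n),\varnothing)$ trivial. The {\it residue} of a box is its content plus $r$ for a box of $\lambda$, and its content for a box of $\mu$. The {\it weight} of $(\lambda,\mu)$ is the multiset of its residues. Let $Z_n$ be the sum of the reflections of $W_n$. The following facts are classical.
\begin{itemize}
\item The central element $-1$ acts on $(\lambda,\mu)$ by $(-1)^{|\mu|}$.
\item The element $Z_n$ acts by twice the sum of the residues, minus $rn$.
\item Let $f_i$ be the operator on $\bigoplus_nK_0(\hW_n)_\R$ that adds a box of residue $i$ in all possible ways. Induction from $\hW_{n-1}$ to $\hW_n$ is $\sum_if_i$. It sends irreducible modules to multiplicity free ones.
\item By the Pieri rule,
\begin{equation}\label{eq:Pieri}
\Ind_{\hW_{k-1}\times\langle s_k\rangle}^{\hW_{k+1}}(E\boxtimes\mathrm{triv})=\Big(\sum_{i<j}f_jf_i+\frac12\sum_if_i^2\Big)E.
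\end{equation}
\end{itemize}

The $f_i$ are Chevalley generators for an integrable action of $\mathfrak{sl}_\infty$. The empty bipartition $v_0$ generates the irreducible module $V=\bigoplus_nV_n$ of highest weight $\Lambda=\Lambda_0+\Lambda_r$. Therefore the defining relations of $V$, as a cyclic module over the free algebra on the $f_i$, are
\begin{equation}\label{eq:Serre}
\begin{split}
&f_if_j=f_jf_i\quad\text{for }|i-j|\geqslant2,\\
&f_i^2f_j-2f_if_jf_i+f_jf_i^2=0\quad\text{for }|i-j|=1,\\
&f_i^{\langle\Lambda,\alpha_i^\vee\rangle+1}v_0=0.
\end{split}
\end{equation}

\subsection{Diagrams}\label{SS_diag}
Encode $(\lambda,\mu)$ by the sets
$$A=\{\lambda_j-j+1+r\mid j\geqslant1\},\qquad B=\{\mu_j-j+1\mid j\geqslant1\}.$$
Then $f_i$ replaces $i$ by $i+1$ in one of the two sets.

A {\it diagram} is a map $b$ from $\Z$ to the set of five symbols $0,\op,|,\cl,2$ with the following properties. It equals $2$ far to the left and $0$ far to the right. Its brackets are balanced. It has exactly $r$ bars, and no bar is enclosed by a matched pair of brackets. Brackets and bars will be called {\it single} symbols.

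We identify $b$ with the sum of all pairs $(A,B)$ satisfying the following conditions. A position marked $2$ lies in both sets, and a position marked $0$ lies in neither. A bar lies in $A$ only. In each matched pair of brackets, one position lies in $A$ only and the other in $B$ only. We consider only those diagrams for which these pairs encode bipartitions. All these bipartitions have the same size and the same weight.

\begin{Prop}[\cite{Lu1,Lu3,LM}]\label{Prop:constr}
The modules of the left cells of $\hW_n$ are exactly the diagrams of size $n$. These diagrams form a basis of $V_n$.
\end{Prop}

This is Lusztig's description of left cell modules by symbols, combined with the theorem of Leclerc and Miyachi. In particular, the left cell modules are multiplicity free.

The action of $f_i$ on a diagram is read off from the symbols in positions $i,i+1$. Let $*$ denote a single symbol. The definitions give the rules
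$$*\,0\mapsto0\,*,\qquad 2\,*\mapsto *\,2,\qquad 2\,0\mapsto\op\,\cl,\qquad *\,*\mapsto0\,2,$$
and $f_ib=0$ in all other cases. The last rule needs a comment. If the two symbols are matched with each other, the result is multiplied by $2$. If they belong to two different matched pairs, their former partners become a matched pair. If one of them is the bar, the former partner of the other becomes the bar. Thus $f_ib$ is always a nonnegative multiple of one diagram.

\subsection{Words}
A left cell $\Gamma$ of $\hW_n$ lies over a unique left cell $\Gamma_k$ of $\hW_k$. The weight of $[\Gamma_k]$ is obtained from that of $[\Gamma_{k-1}]$ by adding one residue $i_k$. We call $\bi=i_1\ldots i_n$ the {\it word} of $\Gamma$.

By Proposition \ref{Prop:ind}, the modules of the left cells over $\Gamma_{n-1}$ with last letter $i$ add up to $f_i[\Gamma_{n-1}]$. Since the diagrams are linearly independent, induction on $n$ shows that all left cells with word $\bi$ have the same diagram $b(\bi)$, and that
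\begin{equation}\label{eq:N}
f_{i_n}\cdots f_{i_1}v_0=N(\bi)\,b(\bi),
\end{equation}
where $N(\bi)$ is the number of these cells. If there are none, the left side is zero.

\section{Orbits in the classical types}\label{S_class}
In Sections \ref{SS_stab}--\ref{SS_trans}, cells are those of $\hW_n$, and $G_\Gamma$ is defined using $\hC_n$.

\subsection{Stabilizers}\label{SS_stab}
\begin{Prop}\label{Prop:stab}
Let $\Gamma$ be a left cell of $\hW_n$.
\begin{enumerate}
\item Every left cell with the same word as $\Gamma$ is $\hC_n$-conjugate to $\Gamma$.
\item We have $[\Gamma]^{G_\Gamma}=E(\Gamma)$.
\item Every nonempty intersection of $\Gamma$ with a right cell is a single $G_\Gamma$-orbit.
\end{enumerate}
\end{Prop}
\begin{proof}
We prove (1) and (2) by induction on $n$, the case $n=0$ being trivial. Let $\Gamma'=\Gamma_{n-1}$, and let $G'$ be its stabilizer in $\hC_{n-1}$. By Proposition \ref{Prop:ind}, the finite group $G'$ acts on $\Ind[\Gamma']$ by permuting the basis. It permutes the left cells over $\Gamma'$ and respects the order on them. So $\Ind[\Gamma']$ has a $G'$-stable filtration whose quotients are the direct sums of the cell modules in the various $G'$-orbits. Taking invariants and using (2) for $\Gamma'$, we get
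\begin{equation}\label{eq:inv}
\Ind E(\Gamma')\cong\bigoplus_\Delta[\Delta]^{G'_\Delta}.
\end{equation}
Here $\Delta$ runs over representatives of the $G'$-orbits of left cells over $\Gamma'$, and $G'_\Delta$ is the stabilizer of $\Delta$.

The left side of (\ref{eq:inv}) is multiplicity free, and the summand indexed by $\Delta$ contains $E(\Delta)$. Hence two cells over $\Gamma'$ with isomorphic modules are $G'$-conjugate. By induction, any cell with the same word as $\Gamma$ can be moved so as to lie over $\Gamma'$. This proves (1).

By (\ref{eq:inv}), the module $[\Gamma]^{G_\Gamma}$ embeds in $f_{i_n}E(\Gamma')$. The latter has at most two constituents, obtained by adding a box to $\lambda$ or to $\mu$. The central element $-1$ acts on them with opposite signs. But it acts on $[\Gamma]^{G_\Gamma}$ by a scalar, because $\zeta$ stabilizes $\Gamma$. So $[\Gamma]^{G_\Gamma}$ is irreducible, which proves (2).

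By (2), the group $G_\Gamma$ has $\dim E(\Gamma)$ orbits on $\Gamma$. The left cell modules are multiplicity free and add up to the regular representation. So $E(\Gamma)$ occurs in $\dim E(\Gamma)$ of them. By (\ref{eq:inter}), $\Gamma$ meets at least $\dim E(\Gamma)$ right cells. Since $G_\Gamma$ preserves right cells, (3) follows.
\end{proof}

\subsection{Descents}
Let $\theta(i,j)$ be $1$, $\frac12$ or $0$ according as $i<j$, $i=j$ or $i>j$.

\begin{Prop}\label{Prop:desc}
Exactly $\theta(i_k,i_{k+1})N(\bi)$ of the left cells with word $\bi$ have $s_k$ as a right descent.
\end{Prop}
\begin{proof}
The condition $s_k\in\Des(\Gamma)$ depends only on $\Gamma_{k+1}$. Moreover, every cell with word $i_1\ldots i_{k+1}$ has the same number of cells with word $\bi$ over it. So we may assume that $n=k+1$.

We first show that $s_k\in\Des(\Gamma)$ implies $i_k\leqslant i_{k+1}$. Equip $\R\hW_n$ with the inner product in which the group elements are orthonormal. Right multiplications by $Z_{k-1},Z_k,Z_{k+1}$ are commuting self-adjoint operators. Pick $w\in\Gamma$, and let $\omega_j=2(i_1+\dots+i_j)-rj$ be the scalar by which $Z_j$ acts on $[\Gamma_j]$. By Lemma \ref{Lem:triang}, $c_w$ lies in the sum of the $Z_j$-eigenspaces with eigenvalues $\geqslant\omega_j$.

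Let $u$ be the projection of $c_w$ to the joint eigenspace of $Z_{k-1}$ and $Z_{k+1}$ with eigenvalues $\omega_{k-1}$ and $\omega_{k+1}$. Then $u\neq0$, since otherwise Lemma \ref{Lem:triang} would express $c_w$ through other basis elements. Only eigenvalues $\geqslant\omega_k$ of $Z_k$ occur in $u$. Hence the Jucys-Murphy elements $L_j=Z_j-Z_{j-1}$ satisfy
$$(u(L_{k+1}-L_k),u)\leqslant(\omega_{k+1}-2\omega_k+\omega_{k-1})(u,u)=2(i_{k+1}-i_k)(u,u).$$
On the other hand, $L_{k+1}=s_kL_ks_k+s_k+s_k'$, where $s_k'$ is the reflection exchanging $k$ and $-(k+1)$. We have $c_ws_k=c_w$, and $s_k$ commutes with $Z_{k-1}$ and $Z_{k+1}$. So $us_k=u$, and
$$(u(L_{k+1}-L_k),u)=(u,u)+(us_k',u)\geqslant0.$$
Thus $i_k\leqslant i_{k+1}$.

Now fix a left cell $\Gamma''$ of $\hW_{k-1}$. The cells over $\Gamma''$ with descent $s_k$ are those over $\Gamma''\times\{s_k\}$. Their modules add up to (\ref{eq:Pieri}) with $E=[\Gamma'']$. Consider those whose last two letters are $i<j$, in either order. Their modules add up to $f_jf_i[\Gamma'']$, and we have just seen that their words end in $ij$. But the modules of all cells over $\Gamma''$ with words ending in $ij$ also add up to $f_jf_i[\Gamma'']$. So all of these cells have descent $s_k$. For words ending in $ii$, the two sums are $\frac12f_i^2[\Gamma'']$ and $f_i^2[\Gamma'']$, so half of the cells do.
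\end{proof}

\subsection{Transitivity on left cells}\label{SS_trans}
\begin{Prop}\label{Prop:trans}
Left cells of $\hW_n$ with the same diagram are $\hC_n$-conjugate.
\end{Prop}

The proof is by induction on $n$, the case $n=0$ being trivial. Fix a $\hC_n$-orbit $O$ of left cells, and let $\varphi(\bi)$ be the number of cells in $O$ with word $\bi$. By Proposition \ref{Prop:stab}(1), $\varphi(\bi)$ is $0$ or $N(\bi)$. We will show that $\varphi$ respects the relations (\ref{eq:Serre}).

For a left cell $\Gamma'$ of $\hW_{n-1}$, count the cells in $O$ that lie over $\Gamma'$ and have last letter $i$. By the induction hypothesis, this number depends only on $[\Gamma']$. It therefore defines a linear function $m_i$ on $V_{n-1}$, and (\ref{eq:N}) gives
\begin{equation}\label{eq:m}
\varphi(\bi)=m_{i_n}(f_{i_{n-1}}\cdots f_{i_1}v_0).
\end{equation}
Note that $m_i(b)=0$ for every diagram $b$ with $f_ib=0$. For $l\geqslant i+2$ and $v\in V_{n-2}$, set
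$$\delta_{i,l}(v)=m_l(f_iv)-m_i(f_lv).$$

\begin{Lem}\label{Lem:rel}
For $i\neq j$ and $v\in V_{n-3}$, we have
\begin{equation}\label{eq:r0}
m_j(f_i^2v)-2m_i(f_jf_iv)+m_i(f_if_jv)=0.
\end{equation}
For $l\geqslant i+2$ and all $v\in V$ of the appropriate degree, we have
\begin{align}
\delta_{i,l}(f_jv)&=0\quad\text{if }i\leqslant j\leqslant l,\label{eq:r1}\\
\delta_{i,l}(f_jv)&=-\delta_{j,i}(f_lv)\quad\text{if }j\leqslant i-2,\label{eq:r2}\\
\delta_{i,l}(f_{i-1}f_iv)&=0.\label{eq:r3}
\end{align}
\end{Lem}
\begin{proof}
Fix a word $\mathbf{p}$ of length $n-3$ and a multiset of three letters. Consider the cells in $O$ whose word is $\mathbf{p}$ followed by an ordering of this multiset. The star operation $\tau_{\{s_{n-2},s_{n-1}\}}$ preserves this set of cells, because it changes neither $\Gamma_{n-3}$ nor $[\Gamma]$. It exchanges the conditions $s_{n-2}\in\Des(\Gamma)$ and $s_{n-1}\in\Des(\Gamma)$. The orbit $O$ contains either all or none of the cells with a given word. So Proposition \ref{Prop:desc} gives
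$$\sum_{xyz}\big(\theta(x,y)-\theta(y,z)\big)\varphi(\mathbf{p}xyz)=0,$$
where the sum is over the distinct orderings $xyz$ of the multiset.

For the multiset $\{i,i,j\}$, this says that $\varphi(\mathbf{p}iij)+\varphi(\mathbf{p}jii)=2\varphi(\mathbf{p}iji)$, which is (\ref{eq:r0}). For $i<j<l$, it says that
$$\varphi(\mathbf{p}jil)+\varphi(\mathbf{p}lij)=\varphi(\mathbf{p}ilj)+\varphi(\mathbf{p}jli).$$
Since $f_i$ and $f_l$ commute, (\ref{eq:m}) gives $\varphi(\mathbf{p}lij)=\varphi(\mathbf{p}ilj)$. This proves (\ref{eq:r1}) for $i<j<l$. The cases $j=i$ and $j=l$ follow from (\ref{eq:r0}) for the two letters $i,l$.

If $j\leqslant i-2$, then $f_j,f_i,f_l$ commute, and
$$\delta_{i,l}(f_jv)+\delta_{j,i}(f_lv)=m_l(f_jf_iv)-m_j(f_lf_iv)=\delta_{j,l}(f_iv).$$
This vanishes by (\ref{eq:r1}), which proves (\ref{eq:r2}).

Finally, let $j=i-1$. The Serre relation in $V$, and (\ref{eq:r0}) applied to $f_lv$, give
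\begin{align*}
2m_l(f_if_jf_iv)&=m_l(f_i^2f_jv)+m_l(f_jf_i^2v),\\
2m_i(f_lf_jf_iv)&=m_i(f_lf_if_jv)+m_j(f_lf_i^2v).
\end{align*}
Subtracting, we get $2\delta_{i,l}(f_jf_iv)=\delta_{i,l}(f_if_jv)+\delta_{j,l}(f_i^2v)$. Both terms vanish by (\ref{eq:r1}).
\end{proof}

\begin{Lem}\label{Lem:delta}
We have $\delta_{i,l}=0$ for all $l\geqslant i+2$.
\end{Lem}
\begin{proof}
Order the symbols by $0<\op<{|}<\cl<2$. Say that a diagram $b$ has an {\it ascent} at $j$ if $b(j)<b(j+1)$. The possible ascents are $0\,*$, $*\,2$, $\op\,\cl$ and $0\,2$. In each case, the rules of Section \ref{SS_diag} show that $b$ is a positive multiple of $f_jb'$, for a diagram $b'$ that agrees with $b$ outside $\{j,j+1\}$. For the ascent $0\,2$, we let $b'$ have $\op\,\cl$ in these positions.

Call a triple $(b,i,l)$ {\it bad} if $b$ is a diagram of size $n-2$ with $\delta_{i,l}(b)\neq0$. There are finitely many bad triples. If $(b,i,l)$ is bad, then $b$ is weakly decreasing on $[i,l+1]$, by (\ref{eq:r1}). Also $f_if_lb\neq0$, so $b(i+1)\neq2$ and $b(l)\neq0$. Hence all of $b(i+1),\ldots,b(l)$ are single symbols. There are at least two of them, and at most one is a bar. It follows that $b(i+1)=\cl$ or $b(l)=\op$.

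Suppose that there is a bad triple with $b(i+1)=\cl$, and choose one with $i$ minimal.

Assume first that $b$ has an ascent at some $j\leqslant i-2$, and take $b'$ as above. By (\ref{eq:r2}), $f_lb'$ is a multiple of a diagram $b''$ such that $(b'',j,i)$ is bad. The operator $f_l$ does not affect the matched pair ending at $i+1<l$, so $b''(i+1)=\cl$. By what we know about bad triples, $b''$ is weakly decreasing on $[j,i+1]$ and $b''(j+1)$ is a single symbol. Hence $b''(j+1)=\cl$. This contradicts the minimality of $i$.

So $b$ is weakly decreasing on $(-\infty,i-1]$. Since $b(i)\geqslant b(i+1)$, the symbol $b(i)$ is $\cl$ or $2$. The opening bracket matched with $i+1$ thus lies in $(-\infty,i-1]$, so $b(i-1)$ is $\op$ or $0$. This leaves four cases. In each of them $b=f_{i-1}f_ib'$, where $b'$ agrees with $b$ except in positions $i-1,i,i+1$:
$$\begin{array}{c|cccc}
b&\ \op\ 2\ \cl\ &\ \op\ \cl\ \cl\ &\ 0\ 2\ \cl\ &\ 0\ \cl\ \cl\ \\ \hline
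b'&2\ 2\ 0&2\ \cl\ 0&\cl\ 2\ 0&\cl\ \cl\ 0
\end{array}$$
This contradicts (\ref{eq:r3}).

The case $b(l)=\op$ is the mirror image of the one just treated. Indeed, the rules of Section \ref{SS_diag} are invariant under reflecting $\Z$ and exchanging $0\leftrightarrow2$, $\op\leftrightarrow\cl$. The mirror images of (\ref{eq:r2}) and (\ref{eq:r3}) follow from (\ref{eq:r0}) and (\ref{eq:r1}) by the same computations.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{Prop:trans}]
View $\varphi$ as a linear function on the degree $n$ part of the free algebra on the $f_i$. By (\ref{eq:m}), it kills the first two relations in (\ref{eq:Serre}) when they are placed within the first $n-1$ letters. When they involve the last letter, it kills them by Lemma \ref{Lem:delta} and (\ref{eq:r0}). It kills the multiples of the third relation, because $\varphi(\bi)=0$ whenever $N(\bi)=0$.

So there is a linear function $m$ on $V_n$ with
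$$\varphi(\bi)=m(f_{i_n}\cdots f_{i_1}v_0)=N(\bi)\,m(b(\bi)).$$
Let $b$ be the common diagram of the cells in $O$. Taking for $\bi$ the word of one of them, we get $m(b)=1$. Hence $\varphi(\bi)=N(\bi)$ for all words with $b(\bi)=b$. In other words, $O$ contains every left cell with diagram $b$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:main} in the classical types}
We claim that if $x,y\in W$ lie in the same right cell and their left cells have isomorphic modules, then $y\in\Cact_Wx$.

In type $A$, this is \cite[Theorem 1.1(iv)]{Lo}. In the other classical types, Propositions \ref{Prop:trans} and \ref{Prop:stab}(3) give $g\in\hC_n$ with $g(x)=y$. This settles types $B$ and $C$. In type $D$, right multiplication by $\epsilon$ permutes the $\tau_I$ by conjugation. It exchanges $W_n$ with $W_n\epsilon$, while the $\tau_I$ preserve both sets. As $x,y\in W_n$, the element $g$ is a product of the $\tau_I$. The claim is proved.

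This gives the first sentence of (iv). It also gives (i), since by (\ref{eq:inter}) two left cells with isomorphic modules meet a common right cell. Let $\phi:\Gamma\to\Gamma'$ be an isomorphism, and let $d\in\Gamma$ be the distinguished involution. By Lemma \ref{Lem:J} and the claim, $\phi(d)=g(d)$ for some $g\in\Cact_W$. By the same lemma, $g|_\Gamma=\phi$. This proves (ii), and hence (iii).

It remains to count the orbits. A right cell meets every left cell of its two-sided cell. So its orbits correspond to the left cell modules of that two-sided cell. There is only one such module in type $A$, and for the degenerate symbols in type $D$; in these cases $m=0$. Otherwise, the modules correspond to the diagrams of a fixed weight. These have $2m+2-r$ single symbols, in prescribed positions \cite[Chapter 4]{Lu2}. Replacing the bar, if there is one, by an opening bracket that closes at the far right, we identify them with the balanced strings of $2m+2$ brackets. Their number is the Catalan number in (iv).

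\section{Orbits in types $G_2$, $F_4$ and $E_6$}\label{S_exc}
We use the lists of left cell modules \cite{Lu1,Lu3}, the families and the numbers $f_E$ \cite[Chapter 4]{Lu2}, and a few values from the character tables. The reflection representation is denoted by $\h$, and other irreducible modules are often denoted by their dimensions.

We have to prove (i), and the equality $G_\Gamma=\Aut(\Gamma)$ for one cell in each orbit. The equality is automatic when $[\Gamma]$ is irreducible. By Lemma \ref{Lem:dual}, it suffices to treat one of the two-sided cells $\mathbf{c}$ and $w_0\mathbf{c}$.

\subsection{Type $G_2$}
The four left cells have pairwise non-isomorphic modules. Let $\Gamma$ be one of the two cells with five elements. Then $\End_W[\Gamma]\cong\R^3$, so $\Aut(\Gamma)$ is a $2$-group of order at most $3$. The central element $w_0$ is not scalar on $[\Gamma]$. So $\tau_S$ acts nontrivially, and $G_\Gamma=\Aut(\Gamma)$.

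\subsection{Type $F_4$}
Number the simple reflections along the diagram, and write $i$ for $s_i$. Set
$$\alpha=\tau_{\{1,2\}},\qquad\beta=\tau_{\{2,3\}},\qquad\gamma=\tau_{\{3,4\}}.$$
The element $w_0$ is central. It is enough to consider the two-sided cells with $1\leqslant a\leqslant4$.

\subsubsection{The cells with $a\leqslant3$}
For $a=1$ there are four left cells, containing $1,2,3,4$, and two modules. The first two cells are exchanged by $\alpha$, and the last two by $\gamma$. Each module has two constituents, on which $w_0$ acts with opposite signs. So $\tau_S$ generates $\Aut(\Gamma)$, which has order $2$.

For $a=2$ the cell modules are irreducible of dimension $9$. The description of $\tau_S$ in rank $2$ gives
\begin{gather*}
132\xleftarrow{\alpha}13\xrightarrow{\beta}1323\xrightarrow{\gamma}13234,\\
13\xrightarrow{\gamma}134\xrightarrow{\alpha}1342\xrightarrow{\gamma}13423,\qquad
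1342\xrightarrow{\beta}134232\xrightarrow{\alpha}1342321.
\end{gather*}
These nine elements fill a right cell, which proves (i).

There are two two-sided cells with $a=3$, exchanged by the symmetry of the Coxeter graph. Their cell modules are irreducible of dimension $8$. A right cell is filled by the elements
\begin{gather*}
121\xrightarrow{\beta}12132\xrightarrow{\alpha}1213\xrightarrow{\gamma}12134\xrightarrow{\alpha}121342\xrightarrow{\gamma}1213423,\\
121342\xrightarrow{\beta}12134232\xrightarrow{\alpha}121342321.
\end{gather*}

\subsubsection{The cell with $a=4$}
Let $\chi$ be the linear character equal to $-1$ on $s_1,s_2$ and to $1$ on $s_3,s_4$. Let $U$ be the $4$-dimensional irreducible module inflated from the quotient $\mathfrak{S}_3\times\mathfrak{S}_3$ of $W$. A prime will denote the twist by the symmetry of the Coxeter graph. The cell modules are $\mathsf{A},\mathsf{A}',\mathsf{B},\mathsf{B}',\mathsf{C}$, where
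\begin{align*}
\mathsf{A}&=\mathbf{12}+\mathbf{16}+2\cdot\mathbf{9}+\mathbf{6}+\chi\otimes\h+\chi,\\
\mathsf{B}&=\mathbf{12}+\mathbf{16}+\mathbf{9}+\widetilde{\mathbf{6}}+\chi\otimes\h,\\
\mathsf{C}&=\mathbf{12}+2\cdot\mathbf{16}+\mathbf{9}+\mathbf{9}'+\mathbf{6}+U.
\end{align*}
We have $f_{\mathbf{16}}=4$ and $f_{\widetilde{\mathbf{6}}}=3$. The element $w_0$ acts by $1$ on $\mathbf{12}$ and on $\chi$, and by $-1$ on $\chi\otimes\h$.

Applying (\ref{eq:desc}) to $\chi$, $\chi\otimes\h$ and $U$, we find the descent sets of the cells with each module:
\begin{gather*}
\mathsf{A}:\ \{3,4\};\qquad\mathsf{B}:\ \{1,3,4\},\{2,4\},\{3\};\\
\mathsf{C}:\ \{1,3\},\{1,4\},\{2,3\},\{2,4\}.
\end{gather*}
The map $\alpha$ exchanges the descents $1$ and $2$ and does not affect the descent $4$. Similarly, $\gamma$ exchanges $3$ and $4$ and does not affect $1$. So $\alpha$ and $\gamma$ connect the cells in each list. This proves (i).

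For $\mathsf{B}$, Lemma \ref{Lem:J} gives $|\Aut(\Gamma)|\leqslant3$. Since $\tau_S$ acts by a nontrivial involution, $G_\Gamma=\Aut(\Gamma)$.

For $\mathsf{A}$, the same lemma gives $|\Aut(\Gamma)|\leqslant4$. The cell $\Gamma$ is the only one with its module, so it is stable under $\Cact_W$. The element $\tau_S$ acts on $[\Gamma]$ as $w_0$, which is nontrivial but fixes $\chi$. Next, $\Gamma$ lies over the left cell $\{3,23,323\}$ of $W_{\{2,3\}}$. The module of that cell is the sum of the reflection representation and the restriction of $\chi$, and $\beta$ acts on it as $-w_{\{2,3\}}$. By Proposition \ref{Prop:ind}(2), $\beta$ acts by $-1$ on $\chi\subset[\Gamma]$. Hence $|G_\Gamma|\geqslant4$.

For $\mathsf{C}$, take the cell $\Gamma$ containing $d=2323$. In $W_{\{1,2,3\}}$, the longest element is $d\cdot12321$, and it is not scalar on the module of the left cell $\{1,21,321,2321,12321\}$. So $g=\tau_{\{1,2,3\}}$ exchanges $1$ and $12321$. By Lemma \ref{Lem:dual}, $g(d)=d\cdot1232=2321\cdot d$. Symmetrically, $g'=\tau_{\{2,3,4\}}$ satisfies $g'(d)=3234\cdot d$. Both $g$ and $g'$ stabilize $\Gamma$, since the two longest elements involved are central in their parabolic subgroups. We have
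\begin{align*}
g'g(d)&=2321\cdot3234\cdot d=d\cdot1234\cdot d,\\
gg'(d)&=3234\cdot2321\cdot d=d\cdot4321\cdot d.
\end{align*}
These elements differ, so $G_\Gamma$ is not abelian and $|G_\Gamma|\geqslant6$. As $|\Aut(\Gamma)|\leqslant\dim\End_W\mathsf{C}=9$, we get $G_\Gamma=\Aut(\Gamma)$.

\subsection{Type $E_6$}
There are $21$ left cell modules. The star operations have $21$ orbits on the $652$ left cells \cite[Remark 5.4]{GH}. This proves (i). Reducible cell modules occur only for $a=3,7,15$, and the last case is dual to the first.

We will use the following remark. Let $\Gamma'$ be a left cell of a parabolic subgroup of type $D$ whose module has two constituents, and let $d$ be its distinguished involution. By Section \ref{S_class}, the cactus group of this subgroup contains an element $g$ exchanging $d$ with the other element of $\Gamma'\cap\Gamma'^{-1}$. Then $g$ defines a nontrivial involution in $G_\Gamma$, where $\Gamma$ is the left cell of $W$ containing $\Gamma'$.

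\subsubsection{The cell with $a=3$}
There are two modules, each with two constituents, so $|\Aut(\Gamma)|\leqslant2$. Let $\Gamma$ be the left cell of $w_I$, where $I$ has type $A_2$ or $3A_1$ and lies in the subdiagram $D_4$. The left cells of $D_4$ with $a=3$ have two constituents, so $G_\Gamma\neq1$ by the remark.

It remains to see that the two choices of $I$ give different modules. Every $x$ with $\Des(x)\supset I$ satisfies $x\leqslant_Lw_I$. So $\Gamma$ is the only left cell in its two-sided cell whose descent set contains $I$. The module $\Lambda^2\h\otimes\sgn$ belongs to this two-sided cell. By (\ref{eq:desc}), its multiplicity in $[\Gamma]$ is $1$ for $A_2$ and $0$ for $3A_1$.

\subsubsection{The cell with $a=7$}
The modules are
$$M_1=\mathbf{80}+\mathbf{60}+\mathbf{10},\qquad M_2=\mathbf{80}+\mathbf{60}+\mathbf{90},\qquad M_3=\mathbf{80}+2\cdot\mathbf{90}+\mathbf{20}.$$
As in type $G_2$, we have $|\Aut(\Gamma)|\leqslant2$ for $M_1$ and $M_2$. For $M_3$ we have $|\Aut(\Gamma)|\leqslant6$.

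By (\ref{eq:Mathas}), right multiplication by $w_0$ acts on the two-sided cell module as $-\tau_S$. So for every $E$ in this family,
$$-\tr(w_0,E)=\sum_{\Gamma=\tau_S\Gamma}\tr\big(\tau_S,\Hom_W(E,[\Gamma])\big).$$
The left side equals $16,-12,-4,6$ for $E=\mathbf{80},\mathbf{60},\mathbf{20},\mathbf{10}$, respectively. Let $n_j$ be the number of $\tau_S$-stable cells with module $M_j$.

The only constituent common to the three modules is $\mathbf{80}$, so it equals $E(\Gamma)$ for all $\Gamma$. Hence $n_1+n_2+n_3=16$. The value for $\mathbf{20}$ gives $n_3\geqslant4$. The value for $\mathbf{60}$ then forces $n_1+n_2=12$, and shows that $\tau_S$ acts nontrivially on each of these twelve cells. The value for $\mathbf{10}$ gives $n_1>0$. Only ten cells have module $M_1$, so $n_2>0$ as well. This settles $M_1$ and $M_2$.

For $M_3$, take a left cell $\Gamma''$ of $D_4$ with $a=7$, with distinguished involution $d$. Its module is irreducible, so $\Gamma''\cap\Gamma''^{-1}=\{d\}$. Let $\Gamma$ be the left cell of $W$ containing $\Gamma''$. There are two subdiagrams of type $D_5$, and the left cells of $D_5$ with $a=7$ have two constituents. So the remark gives involutions $g,g'\in G_\Gamma$ that move $d$ inside the two parabolic subgroups of type $D_5$.

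If $g=g'$, then $g(d)$ lies in the intersection of these subgroups, which is the parabolic subgroup of type $D_4$. By Proposition \ref{Prop:ind}, it then lies in $\Gamma''\cap\Gamma''^{-1}$, which is impossible. So $|G_\Gamma|\geqslant4$. It follows that $[\Gamma]\cong M_3$ and that $G_\Gamma=\Aut(\Gamma)$. The proof of Theorem \ref{Thm:main} is complete.

\section{Ramifications}\label{S_ramif}
\subsection{Types $E_7$ and $E_8$}
Here (i)--(iii) of Theorem \ref{Thm:main} remain open. The argument used for (i) in type $E_6$ does not carry over to $E_8$: the star operations have $106$ orbits on the left cells \cite{GH}, while there are only $76$ cell modules. To prove (i), one has to show that the generators attached to subdiagrams of types $D$ and $E$ merge the extra orbits.

\subsection{Unequal parameters}
Part (i) fails for the action of \cite{Bo} with unequal parameters, already in type $B_2$. In that case two left cells carry the irreducible two-dimensional module. The cactus group fixes both of them, because the generators of rank one act trivially and $w_0$ is central. In our proof, the corresponding restriction appears in Lemma \ref{Lem:delta}, where we use that a diagram has at most one bar.

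\end{document}
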